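# Semiparametric Efficiency under Informative Complex Survey Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the variables used to draw a survey sample are withheld from the analyst, the design no longer cancels from the likelihood. We derive the limit experiment for such informative samples under dependent selection. Suppose that the released records are unlabeled, that they carry finite $\chi^2$-information about the design variables, and that the counts they reveal exactly are regular. Then the empirical process of the records is asymptotically sufficient under every design whose Horvitz–Thompson errors have a limit law. If that law is Gaussian, the experiment is locally asymptotically normal, and we obtain exact efficiency bounds for general semiparametric models and for both superpopulation and finite-population targets. The bounds depend on the covariance operator of the design and can lie on either side of the Poisson bound. They also hold for rejective and balanced sampling when the design variables of sampled units are released exactly. Counterexamples show that neither the information condition nor the count condition can be dropped in general. For means, a regression estimator attains the bounds.

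## 1. Introduction

Survey agencies select samples using frame variables, such as location, size and list order, that they rarely release. If these variables are related to the outcome, the design is informative for the analyst. The likelihood then integrates the design probability over the unobserved frame (Breckling et al., 1994). Balancing and clustering make the selections dependent, so the integral does not factor over units, and it is unclear how much information the sample contains.

Semiparametric theory answers this question in two main cases. Under independent selection the observations are i.i.d., and Morikawa, Terada and Kim (2025) derived the bound by the methods of Robins, Rotnitzky and Zhao (1994). If the design variables are known for the whole population, the design cancels from the likelihood. Chiba and Morikawa (2026) proved that the bound is then that of Poisson sampling, and they left informative sampling open. Bounds are also known for special schemes such as case-control sampling (Breslow, Robins and Wellner, 2000).

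Other work on informative dependent designs studies particular estimators. Bonnéry, Breidt and Coquet (2018) treat the sample likelihood, and Molina and Ghosh (2021) model the dependence by a copula. Han and Wellner (2021) and Skalnes and Oberst (2026) give limit theorems for weighted estimators. Montanari (1987), Rao (1994) and Li and Ding (2020) find the best linear regression adjustment. These results leave open whether some other use of the data could do better.

We show that, for a file that masks the design variables, all the asymptotic information lies in linear statistics of the records. The design needs no likelihood structure, negative dependence or entropy condition. In the Gaussian case, the information operator $\mathcal L^*\mathcal L$ of the Poisson theory is replaced by one of the form $\mathcal L^*\Sigma^{+}\mathcal L$, where $\Sigma$ contains the design covariance. First-order inclusion probabilities therefore no longer determine the bound. For example, the design effect of Kish (1965) becomes a lower bound for all regular estimators. An auxiliary variable that is independent of the outcome can nevertheless remove most of it.

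The proof rests on an expansion of the density of an unordered sample of independent, non-identically distributed observations. We control its high-order terms by the symmetric-polynomial method of Han and Niles-Weed (2024), modified to allow a nonzero mean. They and Liang and Han (2025) bound the distance of such samples from i.i.d. samples, and Shvets (2026) obtains Gaussian asymptotics for finite alphabets. We need an approximation of the density itself that can be integrated over an arbitrary design.

Section 2 gives the setup, Section 3 the efficiency results and Section 4 an estimator. Section 5 discusses limitations, and Appendix A contains the proofs.

## 2. Basic Setup

### 2.1 Data sources and observed likelihoods

The units $L_i=(Z_i,X_i,Y_i)$, $i\le N$, are i.i.d. with law $P$. All spaces are standard Borel. The design variable $Z$ contains everything used in selection. The indicators $(\delta_1,\dots,\delta_N)$ are drawn from a known law $q_N(\cdot\mid Z_1,\dots,Z_N)$, conditionally independently of the other variables.

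Unit $i$ leaves a record $O_i=o(\delta_i,L_i)$, where $o$ is a fixed map. A typical record is $(\delta,X,\delta w,\delta Y)$, with $w$ the sampling weight. The data $\mathcal D_N$ are the records without their labels. If $q_N$ is invariant under relabeling, the labels carry no further information.

For $g\in L^2_0(P)$, take a path dominated by $P$ and differentiable in quadratic mean with score $g$. Let $P_{N,g}$ be its member at $N^{-1/2}$. The full-data and observed-data likelihood ratios are

$$\lambda_N(g)=\exp\Big\{N^{-1/2}\sum_i g(L_i)-\tfrac12\|g\|^2\Big\}+o_P(1),\qquad \Lambda_N(g)=E[\lambda_N(g)\mid\mathcal D_N].$$

**Remark 2.1 (Multistage and Poisson sampling).** A unit may be a primary sampling unit. Then $L$ contains the outcomes of its members, which may be arbitrarily dependent, together with the later-stage randomization. Poisson sampling with arbitrary weights can be placed inside $L$ in the same way, with $Z$ constant and a record that ignores $\delta$.

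### 2.2 Reference Poisson experiment and design fluctuations

Fix a limiting inclusion probability $\pi=\pi(Z)$ with $0<\pi_-\le\pi\le1-\pi_-$, and put $w=1/\pi$. Following Chiba and Morikawa (2026), let $Q$ be the law of $(\delta,L)$ under Poisson sampling with probability $\pi$. Let $\nu$ be the law of $O$ under $Q$, and put $U=(\delta,Z)$ and $\mathcal Lg=E_Q[g\mid O]$.

Under the actual design, define

$$\mathbb W_N(F)=N^{-1/2}\sum_i\{F(\delta_i,L_i)-QF\},\qquad F\in L^2(Q).$$

The population, design and record processes are the special cases

$$G_N(g)=\mathbb W_N(g(L)),\qquad D_N(h)=\mathbb W_N((\delta-\pi)h(Z)),\qquad \mathbb O_N(f)=\mathbb W_N(f(O)).$$

Thus $D_N(wh)$ is the scaled error of the Horvitz–Thompson estimator of the population mean of $h$. We write

$$\bar F=E_Q[F\mid Z],\qquad \nabla F=E_Q[F\mid\delta=1,Z]-E_Q[F\mid\delta=0,Z],$$

so that $E_Q[F\mid U]=\bar F+(\delta-\pi)\nabla F$.

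### 2.3 Assumptions

Call a sequence $\xi_N$ *approximable* from a process $\mathbb V_N$ if, for each $\epsilon>0$, some fixed bounded continuous function $\Psi$ of finitely many coordinates satisfies $\limsup_N E|\xi_N-\Psi(\mathbb V_N)|\le\epsilon$.

**(A1) Model.** The tangent set $\dot{\mathcal P}\subset L^2_0(P)$ is linear. Its closure is $\mathcal H$, with orthogonal projection $\Pi$.

**(A2) Superpopulation target.** The real parameter $\theta=\psi(P)$ is pathwise differentiable, with efficient influence function $\phi^F\in\mathcal H$.

**(A3) Finite-population target.** $\sqrt N(\theta_N-\theta)=G_N(\chi)+o_P(1)$ for some $\chi\in L^2_0(P)$ with $\Pi\chi=\phi^F$.

**(B1) Limit law.** The processes $(G_N(h),D_N(h))$, $h\in L^2(P_Z)$, converge jointly in finite-dimensional distributions to some $(G,D)$.

**(B2) Masking.** Under $Q$, the law of $(U,O)$ has a square-integrable density with respect to the product of its marginals.

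Under (B2), the operator $\mathcal Kf=E_Q[f(O)\mid U]$ is Hilbert–Schmidt. The functions of $O$ that are also functions of $U$ form the eigenspace of $\mathcal K^*\mathcal K$ at 1, which is finite-dimensional. They are therefore spanned by the indicators of a finite partition $S_1,\dots,S_J$ of the record space, with $\nu(S_j)>0$. We call these sets *classes*. Typical classes are the sampled and nonsampled parts of released strata. Let $n_j$ be the class counts and $T_N=(\mathbb O_N(1_{S_j}))_{j\le J}$.

**(B3) Regular counts.** For all $F_1,\dots,F_q\in L^2(Q_U)$ and bounded continuous $\Psi$, the sequence $E[\Psi(\mathbb W_N(F_1),\dots,\mathbb W_N(F_q))\mid T_N]$ is approximable from $T_N$.

Assumption (B1) holds along subsequences whenever $D_N(h)=O_P(1)$ for every $h$, by the proof of Lemma A.1. That lemma also shows that $\mathbb W_N$ converges to

$$\mathbb W(F)=G(\bar F)+D(\nabla F)+\mathbb B(F-E_Q[F\mid U]),\tag{2.1}$$

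where $\mathbb B$ is an isonormal Gaussian process on $L^2(Q)$ independent of $(G,D)$. We write $G(g)$ and $\mathbb O(f)$ for the limits of $G_N(g)$ and $\mathbb O_N(f)$.

Assumption (B2) says that the records are noisy measurements of the design variables, apart from finitely many classes. It is automatic if either $O$ or $Z$ takes finitely many values. It allows weights that are constant within strata. Continuous weights $w(Z)$ that are released exactly are treated in Theorem 3.2.

Assumption (B3) prevents the last digits of the counts from carrying hidden information. The following cases are common.

**Proposition 2.2.** *Under (B1) and (B2), either of the following implies (B3).*

1. *The class counts are nonrandom.*
2. *For some finite stratification by $Z$, each class lies in one stratum and the class counts are functions of the stratum sizes. In addition, for some linear map $A$ on $L^2(P_Z)$, the finite-dimensional laws of $D_N(h)-G_N(Ah)$ given $Z_1,\dots,Z_N$ converge in probability to nonrandom limits.*

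*The first requirement in case 2 is automatic if each sampled unit has a positive probability, given $Z$, of leaving the record it would have left unsampled, as under unrecorded nonresponse.*

## 3. Semiparametric Efficiency

**Theorem 3.1 (Limit experiment).** *Under (B1)–(B3), jointly for finitely many $g\in L^2_0(P)$ and $f\in L^2(\nu)$,*

$$(\Lambda_N(g),\mathbb O_N(f))\xrightarrow{d}(\Lambda(g),\mathbb O(f)),\qquad \Lambda(g)=E\big[e^{G(g)-\|g\|^2/2}\mid\mathbb O\big].\tag{3.1}$$

The local experiments thus converge to the experiment that observes only $\mathbb O$. Two designs satisfying the assumptions, with the same $\pi$ and the same law of $(G,D)$, have the same limit experiment. That law need not be Gaussian.

For maximum-entropy designs, masking is unnecessary. Let $b(Z)\in\mathbb R^d$ be bounded, $t=(\delta-\pi)b(Z)$ and $\kappa(x)=\prod_l(1-|x_l|)_+$. Consider

$$q_N(\delta_1,\dots,\delta_N\mid Z_1,\dots,Z_N)\ \propto\ \kappa\Big(\sum_i t_i\Big)\prod_i\pi(Z_i)^{\delta_i}\{1-\pi(Z_i)\}^{1-\delta_i},\tag{3.2}$$

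defined arbitrarily if the normalizing constant is zero. For $b\equiv1$ this is the rejective sampling of Hájek (1964), with sample size an integer adjacent to $\sum_i\pi(Z_i)$. For general $b$ it is balanced sampling with bounded imbalance (Deville and Tillé, 2005).

**Theorem 3.2 (Rejective and balanced sampling).** *Under (3.2), suppose that $b\equiv1$ or that $b(Z)$ has a Lebesgue density. Suppose also that, with positive $Q$-probability, the conditional law of $t$ given $O$ has a Lebesgue density. Then (B1) and (3.1) hold, and $\mathbb W$ is centered Gaussian with*

$$\operatorname{Var}\mathbb W(F)=\min_{v\in\mathbb R^d}\operatorname{Var}_Q(F-v^\top t).$$

For $b\equiv 1$, this covers the record $(\delta,X,\delta Z,\delta Y)$ whenever $\pi(Z)$ has a density given $X$.

When $\mathbb W$ is centered Gaussian, define bounded operators $\Sigma$ on $L^2_0(\nu)$ and $\mathcal S:L^2_0(P)\to L^2_0(\nu)$ by

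$$\langle f,\Sigma f'\rangle=\operatorname{Cov}\{\mathbb O(f),\mathbb O(f')\},\qquad \langle f,\mathcal Sg\rangle=\operatorname{Cov}\{\mathbb O(f),G(g)\}.$$

We show that $\Sigma$ has closed range. With $\Sigma^+$ its pseudoinverse, put

$$\ell_g=\Sigma^+\mathcal Sg,\qquad \mathcal M=\mathcal S^*\Sigma^+\mathcal S,\qquad \mathcal F=\{f\in L^2_0(\nu):\Pi\mathcal S^*f=\phi^F\}.$$

The set $\mathcal F$ consists of the influence functions of regular asymptotically linear estimators.

An estimator $\hat\theta_N$ is *regular for $\theta$* if $\sqrt N\{\hat\theta_N-\psi(P_{N,g})\}$ has the same limit law under every $P_{N,g}$, $g\in\dot{\mathcal P}$. It is *regular for $\theta_N$* if this holds for $\sqrt N(\hat\theta_N-\theta_N)$.

**Theorem 3.3 (Efficiency bounds).** *Assume the hypotheses of Theorem 3.1 with $(G,D)$ centered Gaussian, or those of Theorem 3.2. Then*

$$\log\Lambda_N(g)=\mathbb O_N(\ell_g)-\tfrac12\langle g,\mathcal Mg\rangle+o_P(1).\tag{3.3}$$

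*Assume also (A1), (A2) and $\mathcal F\neq\emptyset$, and assume (A3) for statements about $\theta_N$. Then the minima*

$$V=\min_{f\in\mathcal F}\operatorname{Var}\mathbb O(f),\qquad V_{\rm fp}=\min_{f\in\mathcal F}\operatorname{Var}\{\mathbb O(f)-G(\chi)\}$$

*are attained, at $\phi$ and $\phi_{\rm fp}$ say, and the following hold.*

*(a) The limit law of any regular estimator of $\theta$ is a convolution of $N(0,V)$ with another law. An estimator is regular with limit $N(0,V)$ if and only if $\sqrt N(\hat\theta_N-\theta)=\mathbb O_N(\phi)+o_P(1)$.*

*(b) The same statements hold for regular estimators of $\theta_N$, with $V_{\rm fp}$ and $\phi_{\rm fp}$ in place of $V$ and $\phi$.*

*(c) If $\chi=\phi^F$, then $V_{\rm fp}=V-\|\phi^F\|^2$ and one may take $\phi_{\rm fp}=\phi$.*

By (3.3) and the Hájek–Le Cam theorem, $V$ is also a local asymptotic minimax bound for arbitrary estimators. Part (c) carries the Pythagorean identity of Chiba and Morikawa (2026) over to informative designs. Part (b) also covers targets with $\chi\ne\phi^F$, which they left open.

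**Remark 3.4 (The projection equation).** Suppose that $D$ is independent of $G$. This holds in Theorem 3.2, and whenever the law of $D_N$ given the population has a nonrandom limit. Write $\operatorname{Var}D(h)=\langle h,\Gamma h\rangle$, and let $\Gamma_0$ be multiplication by $\pi(1-\pi)$, its Poisson value. Then (2.1) gives

$$\mathcal S=\mathcal L,\qquad \Sigma=I+\nabla^*(\Gamma-\Gamma_0)\nabla.$$

If $\phi^*\in\mathcal H$ solves

$$\Pi\,\mathcal L^*\Sigma^+\mathcal L\,\phi^*=\phi^F,$$

then $\phi=\Sigma^+\mathcal L\phi^*$. For $\Gamma=\Gamma_0$ this is the usual missing-data equation. Since $\mathcal F$ does not depend on $\Gamma$, both bounds are nondecreasing in $\Gamma$.

**Example 3.5 (Means).** In the setting of Remark 3.4, take the nonparametric model, the record $(\delta,X,\delta w,\delta Y)$ and the targets $\mu=EY$ and $\bar Y_N$. Solving $\mathcal L^*f=Y-\mu$ shows that $\mathcal F$ consists of the functions

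$$f_a=\delta w\{Y-a(X)\}+a(X)-\mu,\qquad a\in L^2(P_X).$$

By (2.1), $V_{\rm fp}=\min_a\sigma^2(a)$ and $V=\operatorname{Var}Y+V_{\rm fp}$, where

$$\sigma^2(a)=E\big[(w-1)\operatorname{Var}\{Y-a(X)\mid Z\}\big]+\operatorname{Var}D\big(w\,E[Y-a(X)\mid Z]\big).\tag{3.4}$$

For $\Gamma=\Gamma_0$, the formula gives the bound of Morikawa, Terada and Kim (2025). For $X=Z$, it gives that of Chiba and Morikawa (2026). Under Theorem 3.2,

$$V_{\rm fp}=\min_{a,v}E\big[(w-1)\{Y-a(X)-\pi\,v^\top b(Z)\}^2\big],$$

which is the Poisson formula with the additional regressors $\pi b(Z)$.

**Example 3.6 (Ordered frames).** Let $(Z,X,Y)$ be nonsingular Gaussian with standard margins, let $\pi$ be constant, and sort the frame by $Z$. Consider three fixed-size designs, indexed by a number $c$:

- one unit drawn independently from each block of $1/\pi$ consecutive units, with $c=0$;
- simple random sampling, with $c=1$;
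- simple random sampling of clusters of $m$ consecutive units, with $c=m$.

All three satisfy (B1)–(B3), with $\operatorname{Var}D(h)=c\,\pi(1-\pi)\operatorname{Var}h(Z)$. Put $\rho=\operatorname{Corr}(Y,Z)$ and $s=(c-1)\rho^2$.

If $X$ is not released, then $V_{\rm fp}=(w-1)(1+s)$. For clusters, $1+s$ is Kish's design effect, so no regular estimator can reduce that effect.

Now let $X$ be released, with $\operatorname{Corr}(X,Z)=\rho$, and let it be independent of $Y$. Poisson theory gives $X$ no role. Here, however,

$$V_{\rm fp}=(w-1)\frac{1+2s}{1+s},\qquad\text{attained at } a(X)=\frac{s}{1+s}X.$$

The efficient estimator has design effect below 2 for every cluster size.

**Proposition 3.7 (The conditions cannot be dropped).** *There are designs with the same limit $(G,D)$ as simple random sampling under which a regular estimator of a mean has asymptotic variance $V/2$. One has fixed sample size and violates (B2). Another satisfies (B2) and violates (B3).*

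## 4. Efficient Estimation

We work in Example 3.5. Let $e_1,e_2,\dots$ have dense span in $L^2(P_X)$, and put

$$r_d=\frac1N\sum_i(\delta_iw_i-1)\big(e_1(X_i),\dots,e_d(X_i)\big)^\top.$$

Let $\Omega_d$ be the covariance matrix of the limit of $\sqrt N r_d$. Let $c_d$ be its covariance with the limit of $N^{-1/2}\sum_i(\delta_iw_i-1)Y_i$. Given estimates of these design covariances, define

$$\hat\mu_d=\frac1N\sum_i\delta_iw_iY_i-\hat c_d^\top(\hat\Omega_d+I/d)^{-1}r_d.$$

This is the optimal regression estimator of Montanari (1987) and Rao (1994), with a ridge term.

**Theorem 4.1 (Efficient estimation of the mean).** *Suppose that $\hat\Omega_d$ and $\hat c_d$ are consistent for each $d$. Then $\hat\mu_d$ is regular for $\mu$ and $\bar Y_N$, and its asymptotic variances tend to $V$ and $V_{\rm fp}$ as $d\to\infty$. If $d_N\to\infty$ slowly enough, $\hat\mu_{d_N}$ attains both bounds.*

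The records alone need not identify $\Omega_d$ and $c_d$, so the agency may have to publish them. Consistent estimates rounded to fixed precision are constant with probability tending to one, barring ties in rounding. Publishing them therefore leaves the limit experiment unchanged.

## 5. Discussion

For a non-informative design, the fluctuation $D$ is observed and can be removed by adjustment. For an informative design it is observed only in part, and the remainder enters the bound. Second-order inclusion probabilities then matter for efficiency as well as for variance estimation.

Our results complement those of Chiba and Morikawa (2026), since (B2) fails when continuous design variables are released for all units. When they are released for sampled units only, Proposition 3.7 rules out a bound determined by $(G,D)$ alone. Design-specific results such as Theorem 3.2 are then needed.

Three questions remain. For non-Gaussian $D$, as under rerandomization, we identify the limit experiment but give no closed-form risk. The admissible growth of $d_N$ in Theorem 4.1 may depend on $P$ and the design. We also do not treat vanishing sampling fractions.

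## Appendix A. Technical proofs and design verifications

### A.1 The limit process

Under any design,

$$EF(\delta_i,L_i)\le QF/\pi_-\qquad(F\ge0).\tag{A.1}$$

**Lemma A.1.** *Assume (B1).*

*(a) If $F(U)$ is $Q$-integrable with values in a separable Banach space, then $N^{-1}\sum_iF(U_i)\to QF$ in probability.*

*(b) If $a(U)$ is $Q$-square-integrable with values in a separable Hilbert space, then $\mathbb W_N(a)$ is tight.*

*(c) $\mathbb W_N$ converges in finite-dimensional distributions to (2.1), and $\mathbb W$ is continuous in probability.*

*Proof.* For real $F\in L^2(Q_U)$, the sequence $\mathbb W_N(F)=G_N(\bar F)+D_N(\nabla F)$ is tight. This gives (a) for simple functions, and (A.1) extends it by $L^1$ approximation.

For (b), put $\varrho(F)=\sup_NE\min\{|\mathbb W_N(F)|,1\}$ on $L^2(Q_U)$. This function is symmetric, subadditive and lower semicontinuous, and $\varrho(F/k)\to0$ as $k\to\infty$. By Baire's theorem, for each $\epsilon>0$ there is $\eta>0$ with $\varrho(F)\le\epsilon$ whenever $\|F\|\le\eta$.

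If $a$ is finite-dimensional and $\gamma$ is an independent standard Gaussian vector, then

$$E\big[1-e^{-\|\mathbb W_N(a)\|^2/2}\big]=E\big[1-\cos\mathbb W_N(\langle a,\gamma\rangle)\big]\le2\epsilon+2Q\|a\|^2/\eta^2.$$

Taking limits extends this bound to all $a$. Apply it to the tails of $a$ in an orthonormal basis. These tails of $\mathbb W_N(a)$ tend to zero in probability, uniformly in $N$, which proves tightness.

For (c), condition on $U_1,\dots,U_N$. The terms of $\mathbb W_N(F-E_Q[F\mid U])$ are then independent and centered. Their total variance converges by (a), and (A.1) gives the Lindeberg condition. The conditional limit is a fixed Gaussian law, which yields (2.1). Continuity follows from the bound on $\varrho$. ∎

### A.2 Unordered independent observations

Let $\mu$ be a probability measure, and fix an orthonormal basis of $H=L^2_0(\mu)$ consisting of bounded functions. Let $1+a_1,\dots,1+a_n$ be probability densities with $a_i\in H$. Independent observations from them, listed in random order, have density

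$$p_n(y)=\frac1{n!}\sum_{\sigma}\prod_{i=1}^n\{1+a_i(y_{\sigma(i)})\}$$

with respect to $\mu^n$, where $\sigma$ runs over permutations. Put

$$m_n=n^{-1/2}\sum_ia_i,\qquad C_n=n^{-1}\sum_ia_i\otimes a_i.$$

Let $m_n^{(d)}$ be the first $d$ coordinates of $m_n$. Let $\zeta_n(y)\in\mathbb R^d$ collect the sums $n^{-1/2}\sum_jf(y_j)$ for the first $d$ basis functions $f$.

**Lemma A.2.** *Fix a positive semidefinite trace-class operator $C$ with $\|C\|<1$, a compact set $K\subset H$ and $\epsilon>0$. There are $d$, $\eta>0$ and a continuous, compactly supported $\Phi\ge0$ on $\mathbb R^{2d}$ with the following properties for $n\ge1/\eta$. First, $\sup_x\int\Phi(x,\zeta_n)\,d\mu^n\le2$. Second,*

$$\int|p_n-\Phi(m_n^{(d)},\zeta_n)|\,d\mu^n\le\epsilon$$

*whenever $m_n\in K$, $\|C_n-C\|_{\rm tr}\le\eta$ and $\max_i\|a_i\|^2\le\eta n$.*

*Proof. Step 1: orthogonal expansion.* With sums over ordered tuples of distinct indices, define

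$$E_r=n^{-r/2}\sum a_{i_1}\otimes\dots\otimes a_{i_r},\qquad I_r(\tau)=n^{-r/2}\sum\tau(y_{j_1},\dots,y_{j_r}),\quad\tau\in H^{\otimes r}.$$

Then $\|I_r(\tau)\|_2^2\le r!\|\tau\|^2$. Write $(n)_r=n!/(n-r)!$. Expanding the product gives $p_n=\sum_{r=0}^np_{n,r}$, with orthogonal terms

$$p_{n,r}=\frac{n^r}{(n)_r\,r!}I_r(E_r),\qquad \|p_{n,r}\|_2^2=\frac{n^r\|E_r\|^2}{(n)_r\,r!}.$$

*Step 2: high orders.* This step adapts the method of Han and Niles-Weed (2024). Let $\xi$ be a standard complex Gaussian vector on the span of the $a_i$, and put $x_i=\langle a_i,\xi\rangle$. Symmetric tensors satisfy $E|\langle\tau,\xi^{\otimes r}\rangle|^2=r!\|\tau\|^2$. Hence

$$\|p_{n,r}\|_2^2=E|\sigma_r(x)|^2/(n)_r,$$

where $\sigma_r$ is the elementary symmetric polynomial of degree $r$.

For $\alpha>0$, put $M=|\langle m_n,\xi\rangle|$ and $s=n^{-1}\sum_i|x_i|^2+\alpha M^2$. For complex $z$ with $|z|=u$, the arithmetic–geometric mean inequality gives

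$$\prod_i|1+zx_i|^2\le\Big(1+\frac{2uM}{\sqrt n}+\frac{u^2}n\sum_i|x_i|^2\Big)^n\le e^{1/\alpha}(1+u^2s)^n.$$

The last step uses $2uM/\sqrt n\le\alpha u^2M^2+1/(\alpha n)$. Cauchy's coefficient estimate, optimized over $u$, now yields for $r\ge1$

$$|\sigma_r(x)|^2\le e^{1/\alpha}s^r\frac{n^n}{r^r(n-r)^{n-r}}\le7\sqrt r\,e^{1/\alpha}\binom nr s^r.$$

For the second inequality, note that the binomial law with parameters $(n,r/n)$ has mode $r$ and variance at most $r$. By Chebyshev's inequality, its mass at $r$ is at least $(3/4)/(4\sqrt r+1)\ge1/(7\sqrt r)$.

The variable $s$ is the Hermitian form of $B_n=C_n+\alpha\,m_n\otimes m_n$ evaluated at $\xi$. Choose $\alpha$ and $\eta$ so small that $\|B_n\|\le(1+\|C\|)/2$, and fix $1<\beta<2/(1+\|C\|)$. Then

$$Es^r/r!\le\beta^{-r}Ee^{\beta s}=\beta^{-r}\det(I-\beta B_n)^{-1}.$$

The last factor is uniformly bounded because $\operatorname{tr}B_n$ is. Thus $\|p_{n,r}\|_2^2\le c\sqrt r\,\beta^{-r}$, uniformly over the arrays in the statement. We may therefore discard all orders above a fixed $R$ with arbitrarily small error.

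*Step 3: fixed orders.* Inclusion–exclusion over set partitions writes $E_r$ as a fixed linear combination of permuted tensor products of the sums $n^{-k/2}\sum_ia_i^{\otimes k}$. For $k=1,2$ these sums are $m_n$ and $C_n$. For $k\ge3$ their norms are at most $\eta^{(k-2)/2}\operatorname{tr}C_n$.

As $\eta\to0$, $E_r$ is therefore uniformly close to a fixed polynomial tensor in $(m_n,C)$. Since $K$ is compact, projecting this tensor onto the first $d$ coordinates causes uniformly small error for large $d$. The projected coefficients are polynomials in $m_n^{(d)}$.

Apply the same inclusion–exclusion to $I_r$ of a product of basis functions. Blocks of size one give coordinates of $\zeta_n$. Blocks of size two converge to constants, and larger blocks vanish. All moments are bounded, so the result is a polynomial in $\zeta_n$ up to $o(1)$ in $L^1(\mu^n)$. Hence $p_n$ is uniformly close in $L^1$ to a polynomial in $(m_n^{(d)},\zeta_n)$.

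*Step 4: normalization.* Take the positive part of this polynomial and multiply by a continuous cutoff on a large ball. By the moment bounds, the resulting $\Phi_1$ is still close to $p_n$.

The central limit theorem and uniform continuity give $\int\Phi_1(x,\zeta_n)\,d\mu^n\to\iota(x)$ uniformly in $x$, for a continuous function $\iota$. Since $p_n$ integrates to one, $\iota(m_n^{(d)})$ is close to one. The function $\Phi=\Phi_1/\max(1,\iota)$ has both required properties. ∎

### A.3 Proof of Theorem 3.1

**Lemma A.3.** *Assume (B1). Let $R_N$ be probability measures dominating the laws of the data, under which every $\mathbb O_N(f)$ is tight. Suppose that for each bounded $g$, including $g=0$, the $R_N$-density $p_{N,g}$ of the data along some path with score $g$ is approximable from $\mathbb O_N$ under $R_N$. Then (3.1) holds.*

*Proof.* Fix finitely many bounded $g$. Take a countable dense set of $f$ containing those of interest and those used in the approximations. Along a subsequence, $\mathbb O_N$ and the densities converge jointly under $R_N$.

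Approximability makes the densities uniformly integrable and their limits $p_g$ measurable functions of the limit process. Changing measure by $p_{N,0}$ shows that, under the true law,

$$(\mathbb O_N,\Lambda_N(g))\xrightarrow{d}\big(\mathbb O,\ p_g(\mathbb O)/p_0(\mathbb O)\big).$$

For bounded continuous $\Psi$ of finitely many coordinates, $E[\Lambda_N(g)\Psi(\mathbb O_N)]=E[\lambda_N(g)\Psi(\mathbb O_N)]$. Both likelihood ratios are uniformly integrable. Passing to the limit identifies $p_g/p_0$ with $\Lambda(g)$, along every subsequence.

For arbitrary $g$ and arbitrary paths, conditional expectation is an $L^1$ contraction, so

$$\limsup_NE|\Lambda_N(g)-\Lambda_N(g')|\le E\big|e^{G(g)-\|g\|^2/2}-e^{G(g')-\|g'\|^2/2}\big|.$$

The right side also bounds $E|\Lambda(g)-\Lambda(g')|$, and it vanishes as bounded $g'$ approach $g$. ∎

*Proof of Theorem 3.1.* Represent the data by the class counts and a randomly ordered list of the records in each class. Under $R_N$, let the counts have their true law. Given the counts, let the records be independent, with law $\nu_j=\nu(\cdot\mid S_j)$ in class $j$. Every $\mathbb O_N(f)$ is tight under $R_N$, being a linear function of $T_N$ plus centered within-class sums.

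The class of a unit is a function of $U$. For $u$ in class $j$, let $1+a(u)$ be the $\nu_j$-density of $O$ given $U=u$. By (B2), $a(U)$ is square-integrable in $H_j=L^2_0(\nu_j)$, and its mean within the class is zero.

Its within-class covariance operator $C_j$ is trace class. Moreover, $\langle f,C_jf\rangle=E_Q[(\mathcal Kf)^2\mid S_j]$ equals $\|f\|_{\nu_j}^2$ only if $f(O)$ is a function of $U$. By the definition of the classes, this forces $f=0$ in $H_j$. Compactness then gives $\|C_j\|<1$.

Fix a bounded $g$, put $r=g-\bar g$, and use the path

$$dP_{N,g}=(1+\bar g/\sqrt N)(1+r/\sqrt N)\,dP.$$

Under it, $(U_1,\dots,U_N)$ has density $\bar\lambda_N=\prod_i\{1+\bar g(Z_i)/\sqrt N\}$ relative to its true law. Given these variables, the records are independent with densities $1+a_N(U_i)$, where

$$a_N(u)=a(u)+a'(u)/\sqrt N,\qquad a'(u)=\{1+a(u)\}\,E_Q[r\mid U=u,O=\cdot\,].$$

The function $a'$ is also square-integrable in $H_j$. Let $p^{(j)}$ be the density of Section A.2 formed from the $a_N(U_i)$ in class $j$. Then

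$$p_{N,g}(T_N,y)=E\Big[\bar\lambda_N\prod_jp^{(j)}(y^{(j)})\ \Big|\ T_N\Big],\tag{A.2}$$

where the expectation is over the $U_i$ with the lists $y^{(j)}$ held fixed.

Write $m_{N,j}$ and $C_{N,j}$ for the quantities of Section A.2 in class $j$. By Lemma A.1,

$$m_{N,j}=\nu(S_j)^{-1/2}\,\mathbb W_N(a1_{S_j})+\beta_j+o_P(1)\tag{A.3}$$

for a constant $\beta_j\in H_j$, and $m_{N,j}$ is tight. The same lemma gives $C_{N,j}\to C_j$ in trace norm, in probability. Also $\max_i\|a_N(U_i)\|^2/N\to0$ in probability, by (A.1) and a union bound.

Given $\epsilon$, choose compact sets containing all $m_{N,j}$ with probability at least $1-\epsilon$. Take $\Phi_j$ from Lemma A.2, and replace each $p^{(j)}$ in (A.2) by $\Phi_j(m_{N,j}^{(d)},\zeta_{N,j})$. On an event of probability at least $1-\epsilon-o(1)$, the $L^1$ error of the product is at most $J2^J\epsilon$. Off that event it is at most $1+2^J$, apart from an event of vanishing probability on which it remains bounded.

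Since $\bar\lambda_N$ is bounded in $L^2$, the resulting error in $L^1(R_N)$ has limit superior $O(\sqrt\epsilon)$. The implied constant does not depend on the compact sets.

The $\Phi_j$ are bounded and uniformly continuous. With arbitrarily small further error, we may therefore substitute (A.3) and replace $\bar\lambda_N$ by a compactly supported continuous function of $G_N(\bar g)$. The integrand is now a compactly supported continuous function of the $\zeta_{N,j}$ and finitely many $\mathbb W_N(F)$, $F\in L^2(Q_U)$.

By the Stone–Weierstrass theorem, it is uniformly close to a finite sum of products $\Psi_1(\mathbb W_N)\Psi_2(\zeta_N)$. Applying (B3) to each $\Psi_1$ shows that $p_{N,g}$ is approximable from $(T_N,\zeta_N)$.

Finally, $T_N$ consists of coordinates of $\mathbb O_N$. Each coordinate of $\zeta_{N,j}$ equals $\nu(S_j)^{-1/2}\mathbb O_N(f1_{S_j})+o_{R_N}(1)$ for a basis function $f$. Lemma A.3 completes the proof. ∎

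### A.4 Proof of Theorem 3.2

We first work under the i.i.d. law $Q^N$. Let $\Xi$ be a function of $(\delta,L)$, and let $(F',t')$ be a conditionally independent copy of $(F,t)$ given $\Xi$. Suppose that, for some $c>0$,

$$E[1-\cos u^\top(t-t')]\ge c\min(|u|^2,1),\qquad u\in\mathbb R^d.\tag{A.4}$$

**Lemma A.4.** *Under (A.4), for every $F\in L^2(Q)$,*

$$N^{d/2}E\Big[e^{i\mathbb W_N(F)}\kappa\Big(\sum_it_i\Big)\Big|\,\Xi_1,\dots,\Xi_N\Big]-k_d\int e^{\,i\mathbb W_N(E[F+v^\top t\mid\Xi])-\frac12E\operatorname{Var}(F+v^\top t\mid\Xi)}\,dv\to0$$

*in $L^1(Q^N)$, where $k_d$ is the Fourier inversion constant.*

*Proof.* The transform $\hat\kappa$ is integrable and satisfies $0\le\hat\kappa\le\hat\kappa(0)=1$. By inversion, the first term equals

$$k_d\int\hat\kappa(v/\sqrt N)\,E\big[e^{i\mathbb W_N(F+v^\top t)}\mid\Xi_1,\dots,\Xi_N\big]\,dv.$$

For fixed $v$, the conditional central limit theorem gives the claimed approximation of the integrand in $L^1$.

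To dominate the integrand, put $u=v/\sqrt N$. The expected modulus of the conditional expectation is at most

$$\Big[E\cos\{(F-F')/\sqrt N+u^\top(t-t')\}\Big]^{N/2}\le c'e^{-c\min(|v|^2,N)/4}.$$

Here we used (A.4) and $1-\cos(x+y)\ge\frac12(1-\cos y)-(1-\cos x)$. Dominated convergence handles $|v|\le\sqrt N$, and the remaining region contributes $O(N^{d/2}e^{-cN/4})$. The limiting integrand has Gaussian decay, because (A.4) makes $E\operatorname{Var}(t\mid\Xi)$ positive definite. ∎

*Proof of Theorem 3.2.* Condition (A.4) holds for $\Xi=O$. Near zero this follows from a Taylor expansion and the positive definiteness of $E\operatorname{Var}(t\mid O)$. Away from zero it follows from the density assumption, continuity and the Riemann–Lebesgue lemma.

By Jensen's inequality, (A.4) also holds for constant $\Xi$. If $b(Z)$ has a density, it holds for $\Xi=Z$ as well, since the left side is then $2E[\pi(1-\pi)\{1-\cos u^\top b\}]$.

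Let $c_N$ be the normalizing constant in (3.2), and let $\gamma$ be the $N(0,\operatorname{Var}_Qt)$ density at zero. We claim that $N^{d/2}c_N\to\gamma$ in $L^1$. When $b(Z)$ has a density, this is Lemma A.4 with $\Xi=Z$ and $F=0$.

When $b\equiv1$, $c_N$ is a convex combination of the probabilities that $\sum_i\delta_i$ equals the integers adjacent to its mean. For a sum $S$ of independent Bernoulli variables with variance $s^2$, the local limit theorem gives

$$\sup_k\big|sP(S=k)-\varphi\{(k-ES)/s\}\big|\to0$$

uniformly as $s\to\infty$, where $\varphi$ is the standard normal density (Davis and McDonald, 1995). The claim follows in this case too.

Consequently, the actual law of the population and sample is within $o(1)$ in total variation of the measure $\gamma^{-1}N^{d/2}\kappa(\sum_it_i)\,dQ^N$. Lemma A.4 with constant $\Xi$ now gives

$$Ee^{i\mathbb W_N(F)}\to\exp\{-\tfrac12\min_v\operatorname{Var}_Q(F-v^\top t)\}.$$

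This proves (B1) and the variance formula.

For (3.1), take $R_N=\nu^N$. Approximate $\lambda_N(g)$ in $L^1$ by $\Psi(G_N(g))$, with $\Psi$ smooth and compactly supported. Then $p_{N,g}$ is close in $L^1(R_N)$ to

$$\gamma^{-1}N^{d/2}E_{Q^N}\Big[\Psi(G_N(g))\,\kappa\Big(\sum_it_i\Big)\Big|\,O_1,\dots,O_N\Big].$$

Apply Lemma A.4 with $\Xi=O$ and $F=sg$, and integrate over $s$ against the Fourier transform of $\Psi$. Both terms in the lemma are bounded in $L^1$ uniformly in $s$ and $N$. The display is therefore approximated by a bounded continuous function of $\mathbb O_N(\mathcal Lg)$ and $\mathbb O_N(E_Q[t\mid O])$. Lemma A.3 applies. ∎

### A.5 Proofs of Theorems 3.3 and 4.1

*Proof of Theorem 3.3.* The covariance of $\mathbb W$ is bounded, since $\mathbb W$ is Gaussian and continuous in probability. Under (B2),

$$\operatorname{Var}\mathbb O(f)=\|f\|^2-\|\mathcal Kf\|^2+\operatorname{Var}\mathbb W(\mathcal Kf),$$

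so $\Sigma-I$ is compact. Under Theorem 3.2, $\Sigma-I$ has finite rank. In both cases $\Sigma$ has closed range.

Since $\Sigma f=0$ implies $\mathcal S^*f=0$, we have $\Sigma\ell_g=\mathcal Sg$. Thus $\varepsilon(g)=G(g)-\mathbb O(\ell_g)$ is independent of $\mathbb O$, and

$$\Lambda(g)=\exp\{\mathbb O(\ell_g)-\tfrac12\langle g,\mathcal Mg\rangle\}.$$

The joint convergence (3.1) gives (3.3).

We treat both targets together, with $\chi_0=0$ for $\theta$ and $\chi_0=\chi$ for $\theta_N$. Put $k(g)=\langle\phi^F-\mathcal M\chi_0,g\rangle$ and $f'=f-\ell_{\chi_0}$. Then

$$\operatorname{Var}\{\mathbb O(f)-G(\chi_0)\}=\operatorname{Var}\mathbb O(f')+\operatorname{Var}\varepsilon(\chi_0).$$

Also, $f\in\mathcal F$ exactly when $\operatorname{Cov}\{\mathbb O(f'),\mathbb O(\ell_g)\}=k(g)$ for all $g\in\dot{\mathcal P}$.

The space of variables $\mathbb O(f)$ is closed in $L^2$. The minimum is therefore attained, and at the minimum $\mathbb O(f')$ lies in the closure of $\{\mathbb O(\ell_g):g\in\dot{\mathcal P}\}$. Fix this minimizer $f$, and put $V'=\operatorname{Var}\mathbb O(f')$.

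Let $\hat\theta_N$ be regular and put $A_N=\sqrt N(\hat\theta_N-\theta)$. Along a subsequence, $(A_N,\mathbb W_N)$ converges to some $(A,\mathbb W)$ on a countable dense set of coordinates. Because $A_N$ is a function of the data, (3.3) and uniform integrability give

$$E\big[e^{G(g)-\|g\|^2/2}\mid A,\mathbb O\big]=\Lambda(g),\qquad g\in L^2_0(P).$$

The conditional moment generating function of $\varepsilon$ is thus nonrandom, so $\varepsilon$ is independent of $(A,\mathbb O)$.

Put $A'=A-\mathbb O(\ell_{\chi_0})$. The limiting estimation error is $A-G(\chi_0)=A'-\varepsilon(\chi_0)$. Regularity and Le Cam's third lemma give

$$E[e^{iuA'}\Lambda(g)]=e^{iuk(g)}Ee^{iuA'},\qquad g\in\dot{\mathcal P},\ u\in\mathbb R.\tag{A.5}$$

For $\theta$ this is immediate. For $\theta_N$, it follows by factoring out the independent Gaussian process $\varepsilon$ and using $\operatorname{Cov}\{\varepsilon(\chi),\varepsilon(g)\}=k(g)$.

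Replace $g$ by $zg$ in (A.5), continue analytically to $z=is$, and let $\mathbb O(\ell_g)$ tend to $\mathbb O(f')$. This yields

$$Ee^{iuA'+is\mathbb O(f')}=e^{-s^2V'/2-suV'}Ee^{iuA'}.$$

Substituting $s-u$ for $s$ shows that $\xi=A'-\mathbb O(f')=A-\mathbb O(f)$ is independent of $\mathbb O(f')$. The limiting error is therefore the sum of the independent variables $\mathbb O(f)-G(\chi_0)$ and $\xi$.

The law of $\xi$ is the same along all subsequences, and $\xi=0$ exactly when $A_N-\mathbb O_N(f)=o_P(1)$. Conversely, Le Cam's third lemma shows that $A_N=\mathbb O_N(f)+o_P(1)$ with any $f\in\mathcal F$ implies regularity for both targets. This proves (a) and (b).

Part (c) follows because $\operatorname{Cov}\{\mathbb O(f),G(\phi^F)\}=\|\phi^F\|^2$ for every $f\in\mathcal F$. ∎

*Proof of Theorem 4.1.* Let $a_d=\sum_{l\le d}\beta_le_l$, where $\beta=(\Omega_d+I/d)^{-1}c_d$ minimizes $\sigma^2(\sum_{l\le d}\beta_le_l)+|\beta|^2/d$. Consistency gives

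$$\sqrt N(\hat\mu_d-\mu)=\mathbb O_N(f_{a_d})+o_P(1),$$

so $\hat\mu_d$ is regular. Continuity of $\sigma^2$ in $L^2(P_X)$ and density of the span give $\sigma^2(a_d)\to V_{\rm fp}$.

For fixed $d$, the difference $\sqrt N(\hat\mu_d-\mu)-\mathbb O_N(\phi)$ has a centered Gaussian limit with variance $\sigma^2(a_d)-V_{\rm fp}$. A diagonal argument makes this difference $o_P(1)$ for slowly growing $d_N$. ∎

### A.6 Verification for the sampling designs

*Proof of Proposition 2.2.* In case 1, the conditional expectation is an ordinary expectation, which converges by (B1).

In case 2, the stratum sizes and $T_N$ determine each other, and the normalized stratum sizes are linear in $T_N$. By tightness it suffices to consider bounded Lipschitz $\Psi$. Its conditional expectation given $Z_1,\dots,Z_N$ is, up to $o_P(1)$, a bounded Lipschitz function of the variables $G_N(\bar F_l+A\nabla F_l)$.

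Given the stratum sizes, these variables are linear functions of the normalized sizes plus within-stratum sums with a fixed Gaussian limit. Integrating out those sums proves (B3).

Under the nonresponse condition, the states $(1,z)$ and $(0,z)$ belong to the same class. The classes are then functions of $Z$ and can serve as strata. ∎

*Verification of Example 3.6.* We take $N$ along values for which the blocks and sample sizes are integers. A nonsingular Gaussian law satisfies (B2). The classes are $\{\delta=0\}$ and $\{\delta=1\}$, whose counts are fixed, so Proposition 2.2 gives (B3) once (B1) is known.

Given the population, $D_N(h)$ is centered with variance at most a constant times $N^{-1}\sum_ih(Z_i)^2$. It therefore suffices to treat continuous, compactly supported $h$. Their oscillation within blocks tends to zero uniformly in probability. The first design thus has $D=0$. The other two follow from the central limit theorem for simple random sampling (Hájek, 1960), applied to units or clusters.

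Formula (3.4) becomes

$$\sigma^2(a)=(w-1)\big\{\operatorname{Var}(Y-a)+(c-1)\operatorname{Var}E[Y-a\mid Z]\big\}.$$

Hermite components of $a$ of degree at least two have no cross terms with the linear part and contribute nonnegatively. For $a=\beta X$, the expression in braces equals $1+\beta^2+s(1-\beta)^2$. Setting $\beta=0$ and minimizing over $\beta$ give the two stated bounds. ∎

*Proof of Proposition 3.7.* Take $Y=Z$, $O=(\delta,\delta Z)$, $\pi=1/2$ and $N$ even. For simple random sampling, (3.4) gives $V=2\operatorname{Var}Z$. It suffices to construct an estimator equal to $\bar Z_N+o_P(N^{-1/2})$, since it is regular by contiguity and has variance $V/2$.

First let $Z$ be uniform on $[0,1]$, and draw a simple random sample of size $N/2-1$. Add the remaining unit that brings the sample total closest to $\bar Z_N$ modulo one. The gaps between the remaining values are $O_P(\log N/N)$, so the fractional part of the sample total estimates $\bar Z_N$ to that accuracy.

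This design differs from simple random sampling in one unit. It changes $D_N(h)$ by at most $2\max_i|h(Z_i)|/\sqrt N=o_P(1)$.

Next let $Z$ be Bernoulli$(1/2)$, so that (B2) holds. Draw a simple random sample of size

$$N/2+\lfloor N^{1/4}\operatorname{frac}(N^{3/8}\bar Z_N)\rfloor.$$

The extra units change $D_N(h)$ by $O(N^{-1/4})$. The sample size reveals $\bar Z_N$ modulo $N^{-3/8}$ to within $N^{-5/8}$. The sample mean, whose error is $O_P(N^{-1/2})$, resolves the ambiguity. By Theorem 3.3, (B3) must fail. ∎
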